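\documentclass[aps,physrev,preprint,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,graphicx,longtable,booktabs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\cV}{\mathcal V}
\newcommand{\cT}{\mathcal T}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\ab}[1]{\langle #1\rangle}
\newcommand{\hf}{\tfrac12}
\newcommand{\jb}{\bar\jmath}

\begin{document}

\title{Lepton-Number Violation in Higgs Effective Field Theory:
Operator Basis at All Chiral Orders and Its Explicit Form through $\cO(p^6)$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The lepton-number-violating (LNV) operators of the Higgs effective field theory (HEFT) have so far been listed through $\cO(p^4)$. We give a basis at every chiral order, for every sector of nonzero baryon or lepton number, and prove that it is complete and nonredundant for arbitrary Higgs-dependent coefficient functions. With four or more fermions, the basis factorizes into conformal primaries of the fermions and unconstrained bosonic tensors. With two fermions, the remaining redundancies are removed by an explicit ordering rule. We list the basis through $\cO(p^6)$ and derive the flavor multiplicities of all two- and four-fermion classes. For one (three) generations there are 126 (8289) $B-L$-violating operators at $\cO(p^5)$, and 994 (64536) with at most four fermions at $\cO(p^6)$, not counting Hermitian conjugates. We also determine what the custodial-spurion Hilbert series counts when $B-L$ is violated, and discuss implications for neutrinoless double-beta decay and same-sign dilepton production.
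\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

If neutrinos are Majorana particles, lepton number is broken. The heavy states responsible then leave a tower of local interactions at the electroweak scale. When the Higgs boson belongs to a doublet, this tower is ordered by mass dimension and starts with the Weinberg operator~\cite{Weinberg,Lehman}. The Higgs effective field theory (HEFT)~\cite{Feruglio,BCK} drops the doublet assumption. Its operators are ordered by chiral dimension, and each comes with its own function of the singlet Higgs field $h$.

Sun, Xiao, and Yu constructed HEFT bases through $\cO(p^4)$~\cite{SXY1} and $\cO(p^6)$~\cite{SXY2}. They used the neutral custodial spurion $T$, which describes only operators that conserve $B-L$~\cite{Graf}. Ge, Song, and Wan recently supplied the $B-L$-violating basis through $\cO(p^4)$ by means of a charged spurion $\hat{\mathcal S}$~\cite{GSW}, and Song computed the one-loop divergences at the same order~\cite{Song}. Beyond this order, operators can be counted with Hilbert series~\cite{Graf,SWY,Alonso}, and massive contact amplitudes can be generated at fixed mass dimension~\cite{Dong}. The classes without weak bosons or Higgs derivatives are known from the low-energy effective field theory (LEFT) up to dimension nine~\cite{JMS,LMW,Murphy,Li}. We know of no lepton-number-violating (LNV) HEFT basis with $B-L\neq0$ beyond $\cO(p^4)$. Reference~\cite{GSW} names this extension as an open direction, because most short-range contributions to neutrinoless double-beta decay ($0\nu\beta\beta$) lie outside its operator set.

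The difficulty at higher orders is integration by parts (IBP). Through $\cO(p^4)$, no fermion, Goldstone current, or field strength in the basis is differentiated. From $\cO(p^5)$ on, such derivatives cannot be avoided. For ordinary fields, IBP is solved by keeping conformal primaries~\cite{HLMM,HM}, but Goldstone currents do not form unitary conformal multiplets. Reference~\cite{SXY2} therefore imposes the Adler zero by solving a linear system for each class, and Ref.~\cite{Graf} corrects the Hilbert series by a manual enumeration of exceptional forms.

In this work we use the fact that every LNV operator contains fermions. We apply conformal representation theory to the fermions alone and solve IBP on them. This gives a basis at all chiral orders in which the Goldstone bosons enter only through covariant building blocks, so that no Adler condition remains to be imposed. The conformal multiplets themselves are known~\cite{Mack,FF,Dolan,GV,HM}. What we add is the resulting HEFT basis, including the rule needed for two fermions, the proof that it remains a basis with interactions and arbitrary functions of $h$, and the explicit lists at $\cO(p^5)$ and $\cO(p^6)$.

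Section~\ref{sec:all} states the all-order result. Section~\ref{sec:nnlo} lists the operators through $\cO(p^6)$ and compares them with earlier work. Section~\ref{sec:pheno} discusses LNV processes, and Sec.~\ref{sec:con} concludes. The appendices contain the proof, the derivation of the lists, and the flavor counting.

\section{Complete basis of lepton-number-violating HEFT operators at all orders\label{sec:all}}

\subsection{Nonlinear realization and dressed building blocks}

We take $n\equiv n_f$ generations of Standard Model fermions, without right-handed neutrinos. The Goldstone matrix is $U$, and we write $V_\mu=UD_\mu U^\dagger$ and $T=U\sigma_3U^\dagger$. The leading-order (LO) Lagrangian contains the kinetic terms, the Higgs potential, the Yukawa functions, and functions of $h$ multiplying $\ab{V_\mu V^\mu}$ and $\ab{TV_\mu}\ab{TV^\mu}$. All functions of $h$ are taken to be analytic near $h=0$, and the scalar kinetic matrix is nondegenerate there.

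Two operators are \emph{equivalent} if they differ by the divergence of a gauge-invariant current and by terms that vanish under the LO equations of motion (EoMs). These equations preserve the baryon and lepton numbers $(B,L)$ carried by the fields of an operator, so each sector can be treated separately.\footnote{The Majorana mass is thus treated as an insertion. Including it in the EoMs, as in Ref.~\cite{Song}, adds only terms without explicit derivatives. The reduction in App.~\ref{app:proof} then still brings every operator to our basis, up to operators with $B=L=0$.} We work in four dimensions.

All $SU(2)_L$ indices can be removed with $U$. We define
\begin{equation}
U^\dagger L_L=\begin{pmatrix}\nu\\ e_L\end{pmatrix},\qquad
U^\dagger Q_L=\begin{pmatrix}u_L\\ d_L\end{pmatrix},\qquad
\cV^a_\mu=(\cV^+_\mu,\ \cV^-_\mu,\ \cV^3_\mu,\ \partial_\mu h),
\end{equation}
where $\cV^{\pm,3}_\mu$ are the components of $U^\dagger V_\mu U$. Note that $\partial_\mu h$ is included as a fourth current. The symbol $X$ stands for the three components of $U^\dagger W_{\mu\nu}U$, for $B_{\mu\nu}$, and for the gluon field strength. Its parts of spin $(1,0)$ and $(0,1)$ are $X_L$ and $X_R$. We collect the left-handed Weyl fields in
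\begin{equation}
\psi=(\nu,\ e_L,\ u_L,\ d_L,\ \bar e_R,\ \bar u_R,\ \bar d_R),
\end{equation}
and their right-handed conjugates in $\chi$. Species, flavor, and color labels are called internal indices.

The hypercharge of a dressed field equals its electric charge $Q$, and $D_\mu$ now contains only the hypercharge and gluon connections. Gauge-invariant operators are exactly the neutral color singlets made of $h$ and the dressed fields, as one sees in the unitary gauge. The spurion notation of Ref.~\cite{GSW} is recovered from relations such as $L_{Lp}^TC\hat{\mathcal S}L_{Lr}=\nu_p^TC\nu_r$, $\ab{\epsilon\hat{\mathcal S}V_\mu}\propto\cV^+_\mu$, and $\ab{TV_\mu}\propto\cV^3_\mu$. As in Refs.~\cite{SXY2,GSW}, the chiral dimension is $0$ for $h$, $1$ for $\psi$, $\chi$, $\cV$, and $D$, and $2$ for $X$.

A \emph{letter} is a field $\psi$, $\chi$, $\cV$, $X_L$, or $X_R$ with $k\geq0$ derivatives, totally symmetrized in its undotted and in its dotted indices. A prime denotes one more such derivative. For example, $\cV'$ has spin $(1,1)$ and $X_L'$ has spin $(\frac32,\hf)$. A \emph{tensor} is an irreducible Lorentz multiplet of polynomials in the letters. The constant $1$ counts as a bosonic tensor.

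Let $M_m$ be the space of polynomials of degree $m$ in the fermionic letters, and let $N$ be the space of all polynomials in the bosonic letters. The free derivative $P_\mu$ acts on these spaces by the Leibniz rule, keeping only the symmetrized derivative of each letter.

\subsection{The fermionic tensors}

For $m\geq4$, let $\cP_m$ be a complement of the total derivatives $P_\mu M_m$ in $M_m$. We require it to respect the Lorentz and internal symmetries and the number of derivatives. One choice is the space of conformal primaries of $m$ free fermions, with all spins. These are obtained by imposing Fermi statistics on the Young-tableau basis of Ref.~\cite{HM}.

For $m=2$, the primaries are the scalar $S=\psi_1^\alpha\psi_{2\alpha}$, the two towers
\begin{equation}
J_k=\sum_{r=0}^k c_{kr}\,D^r\psi_1\,D^{k-r}\psi_2,\qquad
K_k=\sum_{r=0}^k c_{kr}\,D^r\psi_1\,D^{k-r}\chi_2,
\label{eq:bilinears}
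\end{equation}
and the mirror images of $S$ and $J_k$. Here $c_{kr}=(-1)^r/[r!\,(r+1)!\,(k-r)!\,(k-r+1)!]$, and all spinor indices of each type are symmetrized. Taking the \emph{mirror} exchanges $\psi\leftrightarrow\chi$, $X_L\leftrightarrow X_R$, and the two types of spinor index.

The spin of $J_k$ is $(1+\frac k2,\frac k2)$, and that of $K_k$ is $(\frac{k+1}2,\frac{k+1}2)$. The bilinears $S$ and $J_{\rm odd}$ are symmetric in their internal indices, and $J_{\rm even}$ is antisymmetric. In the free theory $J_{k\geq1}$ and $K_{k\geq0}$ are divergence free, and we call them \emph{conserved}.

\subsection{The operator basis}

A conserved bilinear contracted with a gradient is redundant. The following rule removes exactly the gradients.

Order the bosonic letters by chiral dimension, breaking ties by $X_L>X_R>\cV$. A \emph{word} $w$ is an unordered list of bosonic letters with unspecified indices, and $N_w\subset N$ is the span of the corresponding products. Let $b$ be the largest letter of a nonempty word $w$, and let it occur $\mu$ times. We write $w\setminus b$ for the word with one copy of $b$ removed, and $w^+$ for the word with one copy replaced by $b'$. The \emph{admissible} tensors of spin $(j,\jb)$ are spanned by three families:
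\begin{itemize}
\item[(a)] All tensors in words that are not of the form $w^+$.
\item[(b)] In a word $w^+$, the couplings of $b'$ to a tensor in $N_{w\setminus b}$ in which all undotted indices of $b'$, or all its dotted indices, are contracted.
\item[(c)] In a word $w^+$ with $\mu\geq2$, the tensors obtained as follows. Take a tensor of spin $(j-\hf,\jb-\hf)$ in $N_b\otimes N_{w\setminus b}$ in which the $\mu$ copies of $b$ have the Young symmetry $(\mu-1,1)$, with Lorentz and internal indices permuted together. Differentiate the first factor and symmetrize the two new indices with the free ones.
\end{itemize}

\medskip
\noindent\textbf{Theorem.} \emph{Fix $(B,L)\neq(0,0)$. Let $\{\cO_i\}$ be a linear basis, homogeneous in the fields and derivatives, of the neutral color singlets among the following full Lorentz contractions:}
\begin{enumerate}
\item \emph{a tensor in $\cP_m$, $m\geq4$, with any bosonic tensor of the same spin;}
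\item \emph{$S$, $J_0$, or their mirrors, with any bosonic tensor of the same spin;}
\item \emph{a conserved bilinear with an admissible bosonic tensor of the same spin.}
\end{enumerate}
\emph{Then every HEFT operator in this sector of chiral dimension at most $d$ is equivalent to a sum $\sum_iF_i(h)\,\cO_i$ over the $\cO_i$ of chiral dimension at most $d$. The functions $F_i$ are unique.}
\medskip

The proof is given in App.~\ref{app:proof}. At a given order, only the coupling of spins and the symmetrization of indices remain to be done. The fermionic tensors do not depend on the accompanying bosons, so one list of them serves all classes.

\section{The operator basis through $\cO(p^6)$\label{sec:nnlo}}

We number the factors of an operator. The bracket $\ab{ij}$ contracts one undotted index of factor $i$ with one of factor $j$, and $[ij]$ does the same for dotted indices. The brackets therefore also fix the number of derivatives on each field. Momentum conservation is not implied.

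Partitions give the Young symmetry of consecutive internal indices. Thus $(2)$ is symmetric, $(11)$ is antisymmetric, and $(1)(2)$ is symmetric in the second and third indices only. Each entry stands for the components of that symmetry among the operators with the displayed contraction. Of these, one keeps the neutral color singlets.

\subsection{Two-fermion operators}

By color triality, both fermions are leptons. We take $L=2$, and the sector $L=-2$ follows by Hermitian conjugation. The basis is given in Table~\ref{tab:two}, where the bilinear is factor $0$ and the bosons are factors $1,2,\dots$. Rows containing $S$ or $J_k$ are to be supplemented by their mirrors, which contain $e_Re_R$. Gluons occur only as a color-singlet pair in the two rows $SXX$.

The column $\beta=(\beta_0,\beta_1,\beta_2)$ gives the number of bosonic internal states of charge $0$, $1$, and $2$. These multiply $\nu\nu$, $\nu e$, and $ee$, respectively. For example, the charge-two entry of the row $K_1\cV\cV$ is
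\begin{equation}
\big(e_{Lp}^TC\gamma^{\{\mu}\overleftrightarrow D^{\nu\}}e_{Rr}\big)\,\cV^+_\mu\cV^+_\nu ,
\label{eq:example}
\end{equation}
where the braces denote the symmetric traceless part. Adding the rows gives
\begin{equation}
29n^2\ \text{ operators at }\cO(p^5),\qquad 238n^2-7n\ \text{ operators at }\cO(p^6).
\end{equation}

\setlength{\LTcapwidth}{\textwidth}
\begin{longtable}{clllcr}
\caption{Two-lepton basis with $L=2$ through $\cO(p^6)$. The symmetry refers to the bosons. The flavor count includes the mirror rows but not Hermitian conjugates.\label{tab:two}}\\
\toprule
Order & Fields & Contraction & Symmetry & $\beta$ & Flavor count\\
\midrule
\endfirsthead
\toprule
Order & Fields & Contraction & Symmetry & $\beta$ & Flavor count\\
\midrule
\endhead
$p^2$ & $S$ & $1$ & & $1,0,0$ & $(n^2+n)/2$\\
\midrule
$p^3$ & $K_0\cV$ & $\ab{01}[01]$ & $(1)$ & $2,1,0$ & $n^2$\\
\midrule
$p^4$ & $S\cV\cV$ & $\ab{12}[12]$ & $(2)$ & $4,2,1$ & $5n^2+3n$\\
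 & $J_0\cV\cV$ & $\ab{01}\ab{02}[12]$ & $(11)$ & $2,2,0$ & $3n^2-n$\\
 & $J_0X_L$ & $\ab{01}^2$ & $(1)$ & $2,1,0$ & $2n^2-n$\\
\midrule
$p^5$ & $K_0\cV\cV\cV$ & $\ab{01}[01]\ab{23}[23]$ & $(1)(2)$ & $12,9,4$ & $13n^2$\\
 & $K_0\cV\cV\cV$ & $\ab{01}[12]\ab{23}[30]$ & $(111)$ & $2,1,0$ & $n^2$\\
 & $K_0\cV'\cV$ & $\ab{01}[01]\ab{12}[12]$ & $(11)$ & $2,2,0$ & $2n^2$\\
 & $K_1\cV\cV$ & $\ab{01}[01]\ab{02}[02]$ & $(2)$ & $4,2,1$ & $3n^2$\\
 & $K_0X_L\cV$ & $\ab{01}\ab{12}[02]$ & $(1)(1)$ & $6,4,1$ & $5n^2$\\
 & $K_0X_R\cV$ & $\ab{02}[01][12]$ & $(1)(1)$ & $6,4,1$ & $5n^2$\\
\midrule
$p^6$ & $S\cV\cV\cV\cV$ & $\ab{12}[12]\ab{34}[34]$ & $(4)+(22)$ & $15,10,7$ & $(49n^2+29n)/2$\\
 & $S\cV\cV\cV\cV$ & $\ab{12}[23]\ab{34}[41]$ & $(1111)$ & $1,0,0$ & $(n^2+n)/2$\\
 & $J_0\cV\cV\cV\cV$ & $\ab{01}\ab{02}[12]\ab{34}[34]$ & $(11)(2)$ & $16,14,6$ & $28n^2-14n$\\
 & $S\cV'\cV\cV$ & $\ab{12}[12]\ab{13}[13]$ & $(1)(2)$ & $12,9,4$ & $19n^2+10n$\\
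 & $J_0\cV'\cV\cV$ & $\ab{01}\ab{02}[12]\ab{13}[13]$ & $(1)(1)(1)$ & $20,15,6$ & $31n^2-16n$\\
 & $J_1\cV\cV\cV$ & $\ab{01}\ab{02}[12]\ab{03}[03]$ & $(21)$ & $6,5,2$ & $10n^2+5n$\\
 & $S\cV'\cV'$ & $\ab{12}^2[12]^2$ & $(2)$ & $4,2,1$ & $5n^2+3n$\\
 & $J_0\cV'\cV'$ & $\ab{01}\ab{02}\ab{12}[12]^2$ & $(11)$ & $2,2,0$ & $3n^2-n$\\
 & $J_1\cV'\cV$ & $\ab{01}^2\ab{02}[01][12]$ & $(2)$ & $4,2,1$ & $5n^2+3n$\\
 & $SX_L\cV\cV$ & $\ab{12}\ab{13}[23]$ & $(1)(11)$ & $8,6,2$ & $12n^2+6n$\\
 & $SX_R\cV\cV$ & $\ab{23}[12][13]$ & $(1)(11)$ & $8,6,2$ & $12n^2+6n$\\
 & $J_0X_L\cV\cV$ & $\ab{01}\ab{02}\ab{13}[23]$ & $(1)(1)(1)$ & $20,15,6$ & $31n^2-16n$\\
 & $J_0X_R\cV\cV$ & $\ab{02}\ab{03}[12][13]$ & $(1)(2)$ & $12,9,4$ & $19n^2-10n$\\
 & $J_0X_L'\cV$ & $\ab{01}^2\ab{12}[12]$ & $(1)(1)$ & $6,4,1$ & $8n^2-4n$\\
 & $J_0X_R\cV'$ & $\ab{02}^2[12]^2$ & $(1)(1)$ & $6,4,1$ & $8n^2-4n$\\
 & $J_1X_L\cV$ & $\ab{01}^2\ab{02}[02]$ & $(1)(1)$ & $6,4,1$ & $8n^2+4n$\\
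 & $SX_LX_L$ & $\ab{12}^2$ & $(2)$ & $5,2,1$ & $(11n^2+7n)/2$\\
 & $SX_RX_R$ & $[12]^2$ & $(2)$ & $5,2,1$ & $(11n^2+7n)/2$\\
 & $J_0X_LX_L$ & $\ab{01}\ab{02}\ab{12}$ & $(11)$ & $2,2,0$ & $3n^2-n$\\
\bottomrule
\end{longtable}

\subsection{Four- and six-fermion operators}

Table~\ref{tab:cores} lists the tensors $\cT_1,\dots,\cT_8$ in $\cP_4$ and $\cP_6$ that contribute through $\cO(p^6)$. Here the fermions are factors $1,2,\dots$, and factor $0$ is the bosonic tensor. By the theorem, the basis is
\begin{equation}
\begin{aligned}
\cO(p^4):\quad&\cT_1;\\
\cO(p^5):\quad&\cT_2\cdot\cV,\quad \cT_5;\\
\cO(p^6):\quad&\cT_1\cdot(\cV\cV),\quad \cT_3\cdot(\cV\cV),\quad \cT_4\cdot(\cV\cV),\quad
\cT_3\cdot X,\quad \cT_4\cdot\cV',\quad \cT_6\cdot\cV,\quad \cT_7,\quad \cT_8 .
\end{aligned}
\label{eq:four}
\end{equation}
The pair $(\cV\cV)$ is coupled to the spin of the fermionic tensor. It is antisymmetric in its internal indices for $\cT_3$ and symmetric otherwise.

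\begin{table}[htbp]
\caption{Fermionic tensors with $k$ derivatives. Rows marked by an asterisk are to be supplemented by their mirrors. The symmetry refers to the internal indices of the fermions.\label{tab:cores}}
\begin{tabular}{cccllll}
\toprule
 & $k$ & Spin & Fields & Contraction & Symmetry & \\
\midrule
$\cT_1$ & 0 & $(0,0)$ & $\psi^4$ & $\ab{12}\ab{34}$ & $(22)$ & $*$\\
 & & & $\psi^2\chi^2$ & $\ab{12}[34]$ & $(2)(2)$ & \\
$\cT_2$ & 0 & $(\hf,\hf)$ & $\psi^3\chi$ & $\ab{12}\ab{30}[40]$ & $(21)(1)$ & $*$\\
$\cT_3$ & 0 & $(1,0)$ & $\psi^4$ & $\ab{10}\ab{20}\ab{34}$ & $(211)$ & $*$\\
 & & & $\psi^2\chi^2$ & $\ab{10}\ab{20}[34]$ & $(11)(2)$ & $*$\\
$\cT_4$ & 0 & $(1,1)$ & $\psi^2\chi^2$ & $\ab{10}\ab{20}[30][40]$ & $(11)(11)$ & \\
$\cT_5$ & 1 & $(0,0)$ & $\psi^3\chi$ & $\ab{12}\ab{13}[14]$ & $(111)(1)$ & $*$\\
$\cT_6$ & 1 & $(\hf,\hf)$ & $\psi^4$ & $\ab{12}\ab{34}\ab{10}[10]$ & $(31)+(211)$ & $*$\\
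 & & & $\psi^4$ & $\ab{12}\ab{13}\ab{40}[10]$ & $(1111)$ & $*$\\
 & & & $\psi^2\chi^2$ & $\ab{12}\ab{10}[13][40]$ & $(1)(1)(1)(1)$ & \\
$\cT_7$ & 2 & $(0,0)$ & $\psi^4$ & $\ab{12}^2\ab{34}[12]$ & $(4)+(22)$ & $*$\\
 & & & $\psi^2\chi^2$ & $\ab{12}\ab{13}[13][34]$ & $(2)(2)+(11)(11)$ & \\
$\cT_8$ & 0 & $(0,0)$ & $\psi^6$ & $\ab{12}\ab{34}\ab{56}$ & $(222)$ & $*$\\
 & & & $\psi^4\chi^2$ & $\ab{12}\ab{34}[56]$ & $(22)(2)$ & $*$\\
\bottomrule
\end{tabular}
\end{table}

Up to conjugation, there are five four-fermion LNV contents: $\ell^4$, $\ell^3\bar\ell$, $\ell^2\bar qq$, $\bar\ell q^3$, and $\ell q^3$, where $\ell$ is a lepton and $q$ a quark. Their flavor multiplicities are derived in App.~\ref{app:count} and collected in Table~\ref{tab:counts}. The content $\ell q^3$ conserves $B-L$. It lies within the scope of Refs.~\cite{SXY1,SXY2} and is included for completeness. The operators $\cT_8$ contain no bosons. They coincide with the six-fermion LEFT operators of Ref.~\cite{Li} with the top quark restored, and we do not count them again.

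\begin{table}[htbp]
\caption{Numbers of four-fermion LNV operators, without Hermitian conjugates. In the class names, $f$ is a fermion of either chirality.\label{tab:counts}}
\renewcommand{\arraystretch}{1.3}
\resizebox{\textwidth}{!}{%
\begin{tabular}{clccccc}
\toprule
Order & Class & $\ell^4$ & $\ell^3\bar\ell$ & $\ell^2\bar qq$ & $\bar\ell q^3$ & $\ell q^3$\\
\midrule
$p^4$ & $f^4$ & $\frac{n^4-n^2}{12}$ & $\frac{3n^4+n^3}{2}$ & $8n^4+n^3$ & $\frac{25n^4-9n^3-4n^2}{6}$ & $\frac{15n^4-3n^3}{2}$\\
\midrule
$p^5$ & $f^4\cV$ & $\frac{n^4-n^2}{3}$ & $10n^4-n^2$ & $52n^4$ & $\frac{80n^4-5n^2}{3}$ & $40n^4-n^2$\\
 & $f^4D$ & $0$ & $\frac{7n^4-9n^3+2n^2}{6}$ & $6n^4-2n^3$ & $\frac{10n^4+9n^3+2n^2}{3}$ & $6n^4+3n^3$\\
\midrule
$p^6$ & $f^4\cV^2$ & $\frac{13n^4-6n^3-n^2+2n}{4}$ & $\frac{121n^4-9n^3-4n^2}{3}$ & $220n^4-6n^3$ & $\frac{323n^4+21n^3-11n^2}{3}$ & $147n^4+9n^3-3n^2$\\
 & $f^4X$ & $\frac{3n^4-4n^3-n^2+2n}{4}$ & $11n^4-2n^3$ & $74n^4-5n^3$ & $45n^4+5n^3$ & $72n^4+6n^3$\\
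 & $f^4\cV D$ & $\frac{7n^4-4n^3+3n^2-2n}{4}$ & $\frac{80n^4-12n^3+n^2}{3}$ & $146n^4-8n^3$ & $\frac{220n^4+30n^3+5n^2}{3}$ & $110n^4+12n^3+n^2$\\
 & $f^4D^2$ & $\frac{n^4+2n^3+3n^2+2n}{8}$ & $\frac{5n^4+n^3}{2}$ & $14n^4+n^3$ & $\frac{15n^4-3n^3}{2}$ & $\frac{27n^4-3n^3}{2}$\\
\bottomrule
\end{tabular}}
\end{table}

Table~\ref{tab:two} and the first four contents of Table~\ref{tab:counts} together give
\begin{equation}
\tfrac12\left(199n^4-n^3+54n^2\right)
\end{equation}
$B-L$-violating operators at $\cO(p^5)$. This is 126 for $n=1$ and 8289 for $n=3$. At $\cO(p^6)$, the operators with at most four fermions number 994 and 64536. For comparison, all orders up to $\cO(p^4)$ together contain 26 and 1215 operators.

\subsection{Comparison with previous results}

We make three checks, none of which enters the proof.

First, the entries through $\cO(p^4)$ reproduce the class totals of Ref.~\cite{GSW}. Its classes $L^2V^2$, $L^2hDV$, and $L^2h^2D^2$ add up to $8n^2+2n$, which is the sum of our rows $S\cV\cV$ and $J_0\cV\cV$. The other classes agree one by one.\footnote{The multiplicities of $\cO^{\epsilon}_{TQ,RL}$ and $\cO^{\epsilon T}_{TQ,RL}$ in Table~I of Ref.~\cite{GSW} should be interchanged, because $L_{Lp}^TC\sigma_{\mu\nu}\epsilon L_{Lr}$ is symmetric in $p$ and $r$. The class total is unaffected.}

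Second, the class $f^4D$ must coincide with its LEFT counterpart. All five entries agree with Table~2 of Ref.~\cite{LMW} when its number of up-type quarks is set to $n$.

Third, the five-field Lorentz structures can be counted by the Young-tensor method~\cite{SXY2,HM}. The character of a current is that of a scalar minus one~\cite{Graf}. For distinguishable fields, one therefore takes the number of five-point contact amplitudes with ordinary scalars and subtracts the number of four-point amplitudes once for each current. Terms with fewer fields vanish in the cases below. Counting semistandard tableaux gives
\begin{equation}
\begin{aligned}
\psi\chi\cV^3&:\ 10-3\cdot2=4, & \psi^2X_L\cV^2&:\ 7-2\cdot2=3, & \psi^4\cV D&:\ 10-3=7,\\
\psi^2\cV^3D&:\ 20-3\cdot3=11,\quad & \psi^2X_R\cV^2&:\ 4-2\cdot1=2,\quad & \psi^2\chi^2\cV D&:\ 7-2=5.
\end{aligned}
\end{equation}
For instance, 20 is the number of tableaux of shape $(5,5,2)$ and weight $(3,3,2,2,2)$. In the same order, Tables~\ref{tab:two} and~\ref{tab:cores} contain $3+1$, $1+2$, $3+3+1$, $3+6+2$, $1+1$, and $1+4$ structures.

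\subsection{LNV and the custodial-spurion Hilbert series}

Reference~\cite{GSW} leaves open the meaning of the $T$-spurion series $H_T=\sum_Ih_IT^I$ when $\kappa\equiv(B-L)/2\neq0$. In a given class, let $N_m$ be the number of Lorentz- and color-invariant structures with custodial weight $t_3=m$, without imposing charge conservation. Since $Q=t_3+\kappa$, the physical count is $N_{-\kappa}$.

Modulo its trace, a product of $I$ spurions has isospin $I$. Hence $h_I$ is the Haar integral of $\sum_mN_my^m$ against the isospin-$I$ character. That character times the Weyl factor $\hf(1-y)(1-y^{-1})$ equals $\hf(y^I+y^{-I}-y^{I+1}-y^{-I-1})$. It follows that
\begin{equation}
h_I=\hf\left(N_I+N_{-I}-N_{I+1}-N_{-I-1}\right),\qquad
\sum_{I\geq|\kappa|}h_I=\hf\left(N_{-\kappa}+N_\kappa\right).
\label{eq:T}
\end{equation}
The full sum $H_T(1)=N_0$ counts structures of charge $\kappa$, in accordance with Ref.~\cite{Graf}. The physical operators are contained in the tail $I\geq|\kappa|$, where they are averaged with the structures of charge $2\kappa$. If the right-handed leptons formed a full doublet, then $N_m=N_{-m}$ and the tail would equal the physical count. Without $\nu_R$ this symmetry fails, which explains the half-integer coefficients of $H_T$.

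For example, the class $L^2V$ has $(N_1,N_0,N_{-1},N_{-2})=(1,2,2,1)\,n^2$. Equation~\eqref{eq:T} gives $H_T=\hf(1+2T+T^2)n^2$, while the physical count is $N_1=n^2$. Both agree with Table~III of Ref.~\cite{GSW}. Equation~\eqref{eq:T} relates $H_T$ to the total of the $\hat{\mathcal S}$ series. It does not identify the two gradings term by term.

\section{Phenomenology\label{sec:pheno}}

\subsection{Neutrinoless double-beta decay}

At low energy, the short-range part of $0\nu\beta\beta$ is described by 24 operators of dimension nine~\cite{Graesser,Cirigliano}. Consider the HEFT vertices that contain both electrons. Integrating out the $W$ boson at tree level replaces $\cV^+_\mu$ by a multiple of $j_{L\mu}=\bar d_L\gamma_\mu u_L$. Extra derivatives, field strengths, or currents raise the dimension above nine. Only $ee\cV^+\cV^+$ at $\cO(p^4)$, $\cT_2\cdot\cV^+$ at $\cO(p^5)$, and $\cT_8$ at $\cO(p^6)$ therefore contribute.

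The first class gives the two operators $(ee)_{L,R}\,j_L\cdot j_L$, as found in Ref.~\cite{GSW}. The second has eight first-generation members with the fields $ee\,\bar du\,\cV^+$. Four of them contain a scalar electron pair. They give the same two operators again, together with $(ee)_{L,R}\,j_L\cdot j_R$, where $j_{R\mu}=\bar d_R\gamma_\mu u_R$. The other four contain $e_L^TC\gamma^\mu e_R$ and a scalar or tensor quark bilinear of either chirality.

These last four remain independent after the replacement. Indeed, the two identical quark fields can be labeled by their color partners, and the scalar and tensor are then the two independent couplings of three spinors to spin $\hf$. The 24 operators thus split as $2+6+16$ according to whether they first arise in this way at $\cO(p^4)$, $\cO(p^5)$, or $\cO(p^6)$.

\subsection{Same-sign dilepton production}

The contact terms for $W^\pm W^\pm\to\ell^\pm\ell^\pm$ are the two-boson rows of Table~\ref{tab:two} with $\beta_2=1$. At $\cO(p^4)$, the two leptons have the same chirality. Opposite chiralities first appear at $\cO(p^5)$, through Eq.~\eqref{eq:example} and the two operators $K_0X^+_{L,R}\cV^+$. At $\cO(p^6)$ there are seven structures for each lepton chirality. Two of them, $J_0X_L'\cV$ and $J_0X_R\cV'$, are antisymmetric in flavor and contribute only to different-flavor pairs.

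\section{Conclusion and Discussion\label{sec:con}}

We have extended the LNV HEFT basis from $\cO(p^4)$ to all chiral orders. The construction solves IBP on the fermions, and it leaves the bosons unconstrained except when they multiply a conserved bilinear. Completeness and the uniqueness of the coefficient functions are proved directly, without a comparison to a Hilbert series. We have listed the operators through $\cO(p^6)$ and obtained the two- and four-fermion multiplicities for any number of generations. The theorem also covers the sectors that violate only baryon number.

We have not extended the type-II seesaw matching of Ref.~\cite{GSW} or the renormalization of Ref.~\cite{Song} to the new orders. The lists given here supply the target basis for both calculations. At loop level they must be supplemented by evanescent operators, since we have used four-dimensional spinor identities.

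\appendix

\section{A proof of completeness and nonredundancy\label{app:proof}}

We first remove the EoMs, then solve IBP for the free derivative $P_\mu$, and finally restore the interactions. The \emph{degree} of a monomial is its number of explicit derivatives, not counting those inside $\cV$ and $X$.

\subsection{Normal form}

Modulo the EoMs, every covariant local expression is a unique polynomial in the letters, with coefficients that are functions of $h$. This is the usual description by single-particle modules~\cite{HLMM,Graf}, or by exact sets of fields~\cite{PR}. We recall the argument.

A derivative that is not totally symmetric contains a commutator $[D,D]$, the curl or divergence of $\cV$, the divergence of $X_L$ or $X_R$, or the Weyl operator acting on a fermion. The Maurer--Cartan equation, the Bianchi identities, and the EoMs replace each of these by terms of lower degree and no larger chiral dimension. Induction on the degree gives existence.

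For uniqueness, solve the EoMs as a formal Taylor series about a point. Assign order $d$ to the $d$th derivatives of the scalars and to the $(d-1)$th derivatives of the gauge potentials and fermions. At order $d$, the new coefficients obey the free Maxwell, Weyl, and wave equations with sources fixed by lower orders. The Goldstone equation also involves the potential at order $d$, which is solved for first.

The Weyl and wave operators are surjective on polynomials, and the Maxwell operator maps onto the conserved polynomial currents. Its source is conserved by the Noether identity and the equations at lower orders. A solution therefore exists at each order. Adding homogeneous solutions shifts the letters of chiral dimension $d$ arbitrarily and leaves the lower ones unchanged. Thus $h$ and all letters can be prescribed independently at a point, and they obey no relation.

In this normal form,
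\begin{equation}
D_\mu=P_\mu+(\text{terms that do not raise the degree}).
\label{eq:DP}
\end{equation}
Here $P_\mu$ raises the degree by one and does not act on the coefficient functions. The derivative of a coefficient function, $(dF/dh)\,\partial_\mu h$, belongs to the second term, because $\partial_\mu h$ is a letter of degree zero.

\subsection{Four or more fermions}

For a space $W$ on which the commuting operators $P_\mu$ act, define
\begin{equation}
H_0(W)=W/P_\mu W,\qquad
H_1(W)=\frac{\{Y^\mu:\ P_\mu Y^\mu=0\}}{\{P_\nu Z^{\mu\nu}:\ Z^{\mu\nu}=-Z^{\nu\mu}\}},
\end{equation}
with all components in $W$. These are the lowest Koszul homology groups. We call $W$ \emph{free on} a subspace $C$ if the natural map $\mathbb C[P]\otimes C\to W$ is bijective. In that case $H_0(W)=C$ and $H_1(W)=0$, by exactness of the Koszul complex of a polynomial ring.

We use the following instance of the standard tensor identity. If $W$ is free on $C$, then $W\otimes N$ is free on $C\otimes N$. To see this, note that for $c\in C$ and $t\in N$,
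\begin{equation}
P_{\mu_1}\cdots P_{\mu_r}(c\,t)=(P_{\mu_1}\cdots P_{\mu_r}c)\,t+(\text{terms with fewer derivatives on }c).
\label{eq:tensor}
\end{equation}
The map $\mathbb C[P]\otimes C\otimes N\to W\otimes N$ is thus triangular with unit diagonal, and hence bijective. No conformal structure on $N$ is needed.

The space $M_m$ is a unitary positive-energy representation of the conformal algebra, so it is a direct sum of irreducible multiplets. A multiplet whose primary has scaling dimension $\Delta>j+\jb+2$ lies strictly above the unitarity bound and is free on that primary~\cite{Mack,Dolan}. Every fermionic letter has $\Delta-j-\jb=1$. Every tensor in $M_m$ therefore has $\Delta-j-\jb\geq m$, and $M_m$ is free for $m\geq3$ (see also Ref.~\cite{GV}). A graded free module is free on any graded complement of its total derivatives. Equation~\eqref{eq:tensor} now gives
\begin{equation}
H_0(M_m\otimes N)=\cP_m\otimes N,\qquad H_1(M_m\otimes N)=0\qquad(m\geq4).
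\label{eq:H4}
\end{equation}

\subsection{Two fermions}

We use the four-dimensional Flato--Fronsdal decomposition~\cite{FF,Dolan,GV}. It states that the primaries of $M_2$ are $S$, $J_k$, $K_k$, and the mirrors of $S$ and $J_k$, and that the only null descendants are those generated by the divergences of the conserved bilinears. A conserved bilinear of spin $(j,\jb)$ has a divergence of spin $(j-\hf,\jb-\hf)$. This divergence has scaling dimension $j+\jb+3$, which is above the bound for its spin, so it generates a free module.

Let $C$ be the span of the primaries, and let $C'$ be the span of these formal divergences. The sequence
\begin{equation}
0\to\mathbb C[P]\otimes C'\to\mathbb C[P]\otimes C\to M_2\to0
\end{equation}
is exact. Tensor it with $N$ and apply Eq.~\eqref{eq:tensor} to the first two terms. The long exact homology sequence becomes
\begin{equation}
0\to H_1(M_2\otimes N)\to C'\otimes N\xrightarrow{\ \delta\ }C\otimes N\to H_0(M_2\otimes N)\to0 ,
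\label{eq:les}
\end{equation}
where $\delta$ moves the divergence from the bilinear onto the bosons.

Let $N^{(j,\jb)}$ be the space of Lorentz highest-weight vectors of spin $(j,\jb)$ in $N$. It labels the scalars that can be formed with a given bilinear of that spin. On scalars, $\delta$ is the totally symmetrized gradient. Up to a nonzero factor, it is therefore
\begin{equation}
P_+:\ N^{(j-\frac12,\jb-\frac12)}\longrightarrow N^{(j,\jb)},
\end{equation}
where $P_+$ is the highest-weight component of $P_\mu$. We now show that $P_+$ is injective on the span of the nonempty words, and that the admissible tensors are a complement of its image.

Write each word in decreasing order, and compare words of equal length lexicographically. The map $b\mapsto b'$ preserves the order of letters strictly, so $w\mapsto w^+$ preserves the order of words strictly. Differentiating a letter smaller than the largest letter $b$ gives a word all of whose letters are smaller than $b'$. Hence
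\begin{equation}
P_+t=\pi_w(t)+(\text{words smaller than }w^+)\qquad\text{for }t\in N_w,
\label{eq:lead}
\end{equation}
with $\pi_w(t)\in N_{w^+}=N_{b'}\otimes N_{w\setminus b}$. By the Pieri rule,
\begin{equation}
N_b\otimes N_{w\setminus b}=N_w\oplus N_w^\perp ,
\label{eq:pieri}
\end{equation}
where the $\mu$ copies of $b$ have the symmetry $(\mu-1,1)$ in $N_w^\perp$, and $N_w^\perp=0$ if $\mu=1$. Up to the factor $\mu$, the map $\pi_w$ is the restriction of $P_+\otimes1$ to $N_w$.

To find the image of $P_+\otimes1$, decompose $N_{w\setminus b}$ into Lorentz irreducibles. Represent the first factor by polynomials in commuting spinors $\lambda_1,\tilde\lambda_1$, and an irreducible in the second factor by polynomials in $\lambda_2,\tilde\lambda_2$. The highest-weight vectors are $\ab{12}^c[12]^{\bar c}$ times powers of the upper spinor components. The map $P_+\otimes1$ multiplies them by the upper components of $\lambda_1$ and $\tilde\lambda_1$. It is therefore injective, and it misses exactly the couplings in which $b'$ has no free undotted index or no free dotted index. These form family (b). The image of $N_w^\perp$ is family (c). Thus
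\begin{equation}
N_{w^+}^{(j,\jb)}=\operatorname{im}\pi_w\oplus\text{(b)}\oplus\text{(c)} .
\label{eq:split}
\end{equation}

Now let $t\neq0$ be a combination of nonempty words of equal length, with largest word $w$. By Eq.~\eqref{eq:lead}, the component of $P_+t$ in $N_{w^+}$ is a nonzero element of $\operatorname{im}\pi_w$. So $P_+t$ is neither zero nor admissible. All spaces are finite dimensional at fixed chiral dimension, and Eq.~\eqref{eq:split} shows that the dimensions of the image and of the admissible space add up to that of $N^{(j,\jb)}$. The two are therefore complementary. By Eq.~\eqref{eq:les}, items 2 and 3 of the theorem represent the scalars in $H_0(M_2\otimes N)$ without redundancy.

A scalar in $H_1(M_2\otimes N)$ can come only from the empty word, and hence only from the divergence of $K_0$. For $(B,L)\neq(0,0)$, the color-singlet bilinears $K_0$ are $\nu e_R$, $e_Le_R$, and their conjugates. All of them are charged. Thus $H_1(M_2\otimes N)$ contains no gauge-invariant scalar in these sectors.

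\subsection{Interactions and Higgs-dependent coefficients}

An operator with $(B,L)\neq(0,0)$ contains a positive even number of fermions. All maps above commute with the Lorentz group, color, $Q$, $B$, and $L$, so we may restrict them to invariants. They are also linear over the functions of $h$. We have therefore shown two facts in the given sector:
\begin{itemize}
\item[(i)] The sums $\sum_iF_i(h)\cO_i$ form a complement, homogeneous in the degree, of the expressions $P_\mu Y^\mu$ with $Y^\mu$ a gauge-invariant vector.
\item[(ii)] If $P_\mu Y^\mu=0$ for such a vector, then $Y^\mu=P_\nu Z^{\mu\nu}$ with $Z^{\mu\nu}$ gauge invariant and antisymmetric.
\end{itemize}

\emph{Completeness.} By (i), the part of highest degree of an operator equals $\sum_iF_i\cO_i+P_\mu Y^\mu$. Subtract $\sum_iF_i\cO_i+D_\mu Y^\mu$. By Eq.~\eqref{eq:DP}, the remainder has lower degree, and its chiral dimension has not increased. The procedure ends after finitely many steps.

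\emph{Nonredundancy.} Suppose that $\sum_iF_i\cO_i=D_\mu Y^\mu$ in normal form, and let $Y_k^\mu$ be the part of $Y^\mu$ of highest degree $k$. The terms of degree $k+1$ state that $P_\mu Y_k^\mu$ is a combination of the $\cO_i$. By (i), it vanishes. By (ii), $Y_k^\mu=P_\nu Z^{\mu\nu}$ with $Z^{\mu\nu}$ of degree $k-1$. For $k=0$, this means $Y_0^\mu=0$.

Since $Z^{\mu\nu}$ is gauge invariant and antisymmetric, $D_\mu D_\nu Z^{\mu\nu}=0$. Replacing $Y^\mu$ by $Y^\mu-D_\nu Z^{\mu\nu}$ therefore preserves the equation and lowers the degree of $Y^\mu$. Repeating this step leads to $Y^\mu=0$. Then $\sum_iF_i\cO_i=0$, and the uniqueness of the normal form gives $F_i=0$ for all $i$. This proves the theorem.\hfill$\square$

\section{Derivation of the operator lists\label{app:lists}}

In this appendix, partitions in braces denote the permutation symmetry of a Lorentz structure. The internal indices carry the same partition for bosons and the transposed partition for fermions. A product of $r$ spinors contains spin $j$ with the symmetry $\{\frac r2+j,\frac r2-j\}$.

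\subsection{Two fermions}

Multiplying the permutation representations of the undotted and dotted indices gives
\begin{align}
\cV^2&=\big[(0,0)+(1,1)\big]_{\{2\}}+\big[(1,0)+(0,1)\big]_{\{11\}},\nonumber\\
\cV^3&=(\hf,\hf)_{\{3\}+\{21\}+\{111\}}+\big[(\tfrac32,\hf)+(\hf,\tfrac32)\big]_{\{21\}}+(\tfrac32,\tfrac32)_{\{3\}},\\
\cV^4&=(0,0)_{\{4\}+\{22\}+\{1111\}}+(1,0)_{\{31\}+\{211\}}+\text{other spins}.\nonumber
\end{align}
The totally antisymmetric structures are the Levi-Civita contractions. The other scalars and vectors are products of metrics.

The six structures of spin $(1,0)$ in $\cV^4$ are the self-dual parts of $(\cV_i\cdot\cV_j)\,\cV_k\wedge\cV_l$. They are independent. A relation among them would, by reflection, also hold for the anti-self-dual parts, and hence for the six full tensors. This is impossible for four generic vectors.

The remaining words contain at most two equal letters and follow from the first line by ordinary spin addition. The words $\cV'\cV\cV$ and $X_L\cV\cV$ contain spin $(1,0)$ twice. The two copies are the listed contraction and its image under $2\leftrightarrow3$. Every other required spin occurs once. The words of chiral dimension four that are absent from Table~\ref{tab:two} are $\cV'''$, $\cV''\cV$, $X''_{L,R}$, $X_L\cV'$, $X_R'\cV$, and $X_LX_R$. None contains spin $(0,0)$ or $(1,0)$. This gives all rows with $S$ and $J_0$.

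The conserved bilinears that contribute through $\cO(p^6)$ are $K_0$, $K_1$, and $J_1$, with words of chiral dimension at most three. Among these words, those of the form $w^+$ are $\cV'$, $\cV''$, $X'_{L,R}$, and $\cV'\cV$. The single letters have no admissible tensors. In $\cV'\cV$, family (b) is empty. Family (c) has the internal symmetry opposite to that of the tensor of spin $(j-\hf,\jb-\hf)$ in $\cV^2$. This is $(11)$ for $K_0$ and $(2)$ for $J_1$. All other words belong to family (a).

\subsection{Four and six fermions}

For $k=0$ there are no total derivatives, and Table~\ref{tab:cores} follows from the spinor rule above. For $k>0$, freeness of $M_4$ ensures that the total derivatives listed below do not vanish.

\emph{The scalars $\cT_5$.} In $\psi^3\chi$, the derivative must act on one of the three fields $\psi$. This gives $\{3\}+\{21\}$. The divergence of $\cT_2$ removes $\{21\}$.

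\emph{The vectors $\cT_6$ in $\psi^4$.} There are twelve, namely the permutations of $\ab{12}\ab{13}\ab{40}[10]$. They transform as $\{4\}+2\{31\}+\{22\}+\{211\}$. The total derivatives are the gradient of $\cT_1$, of type $\{22\}$, and the divergence of $\cT_3$, of type $\{31\}$.

The permutations of $\ab{12}\ab{34}\ab{10}[10]$ span the structures in which the three undifferentiated spinors have spin $\hf$. These transform as $\{31\}+\{22\}+\{211\}$. The divergence of $\cT_3$ contains the term $\ab{12}\big(\ab{13}\ab{40}+\ab{14}\ab{30}\big)[10]$. This term survives symmetrization in $2,3,4$, so it has a component of spin $\frac32$ in those spinors. The two copies of $\{31\}$ are therefore different, and the listed structures form a complement.

\emph{The vectors $\cT_6$ in $\psi^2\chi^2$.} There are four with the derivative on a $\psi$ and four with the derivative on a $\chi$. Each set contains every representation of $S_2\times S_2$ once. So do the four total derivatives, which come from the tensors of spins $(0,0)$, $(1,0)$, $(0,1)$, and $(1,1)$. Each of them has a nonzero part in the second set, because the mirrors of $S$ and $J_0$ have no null descendants. The first set is therefore a complement.

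\emph{The scalars $\cT_7$.} By freeness, their number is that of the scalars at $k=2$, minus the vectors at $k=1$, plus the two-forms at $k=0$. This is $12-12+3=3$ for $\psi^4$ and $8-8+2=2$ for $\psi^2\chi^2$.

Total derivatives vanish on momentum-conserving spinors, so it suffices to show independence there. With Mandelstam variables $s,t,u$, the function $\varphi=\ab{12}\ab{34}/s$ is totally antisymmetric. The permutations of the $\psi^4$ entry become $\varphi s^2$, $\varphi t^2$, and $\varphi u^2$ up to signs. These are independent and transform as $\{1111\}+\{22\}$. The two listed components of the $\psi^2\chi^2$ entry become multiples of $\ab{12}[34]\,s$ and $\ab{12}[34]\,(t-u)$, which are also independent.

\section{Flavor multiplicities\label{app:count}}

Let $y$ grade the electric charge, and let $s_\lambda$ denote Schur functions. The currents and the electroweak field strengths both have the character $\omega=y+2+y^{-1}$. The column $\beta$ of Table~\ref{tab:two} lists the coefficients of $y^0,y^1,y^2$ in the corresponding products of $s_\lambda(y,1,1,y^{-1})$. The gluon pair adds one to $\beta_0$ in the rows $SXX$.

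With $n_\pm=n(n\pm1)/2$, the lepton pairs have the characters
\begin{equation}
\Sigma_\pm=n_\pm+n^2y^{-1}+2n_\pm y^{-2},\qquad \Sigma_0=n^2\left(y^{-1}+y^{-2}\right).
\end{equation}
Here $\Sigma_+$ applies to $S$ and $J_1$, and $\Sigma_-$ applies to $J_0$, in both cases including the mirror. The character $\Sigma_0$ applies to $K_k$. Pairing these with $\beta$ gives the last column of Table~\ref{tab:two}.

For four fermions, a row of Table~\ref{tab:cores} with symmetry $\lambda$ on the fields $\psi$ and $\rho$ on the fields $\chi$ has the character $s_\lambda(\psi)s_\rho(\chi)$. The left- and right-handed leptons contribute $n(1+y^{-1})$ and $ny^{-1}$. The left- and right-handed antileptons contribute $ny$ and $n(1+y)$. The quarks of each chirality contribute $\Phi\otimes\mathbf3$, with $\Phi=n(y^{2/3}+y^{-1/3})$, and the antiquarks contribute the conjugate. Each field content is extracted with the branching rule $s_\lambda(A+B)=\sum_\sigma s_\sigma(A)\,s_{\lambda/\sigma}(B)$. For $\ell^4$ and $\ell^3\bar\ell$, nothing more is needed.

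For $\ell^2\bar qq$, the quark pair contains one singlet and one octet. Removing two boxes from each row gives the singlet character $n^2\omega\,(a_+\Sigma_++a_-\Sigma_-+a_0\Sigma_0)$.

For three quarks, the singlets in $s_\sigma(\Phi\otimes\mathbf3)$ are $s_{\sigma^T}(\Phi)$, and the octets are given by the Kronecker product of $\sigma$ with $(21)$. Removing one box for the lepton gives the singlet character $n(1+2y^{\pm1})(b_3s_3+b_{21}s_{21}+b_{111}s_{111})(\Phi)$. The upper sign applies to $\bar\ell q^3$ and the lower sign to $\ell q^3$. The coefficients are
\begin{equation}
\begin{array}{c|ccccccc}
 &\cT_1&\cT_2&\cT_3&\cT_4&\cT_5&\cT_6&\cT_7\\ \hline
a_+,a_-,a_0&\ 2,1,2\ &\ 2,2,4\ &\ 2,3,4\ &\ 0,1,2\ &\ 0,2,2\ &\ 5,6,8\ &\ 3,2,4\\
b_3,b_{21},b_{111}&0,2,1&1,3,1&2,3,1&1,1,0&2,1,0&4,6,3&1,3,2
\end{array}
\end{equation}
The three-quark octets in $\cT_3$ have $(b_3,b_{21},b_{111})=(3,6,3)$.

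Let $c_q$ be the number of color singlets with $|Q|=q$, and let $c^{\mathbf 8}_0$ be the number of neutral octets. The rows $f^4$, $f^4D$, and $f^4D^2$ of Table~\ref{tab:counts} are $c_0(\cT_1)$, $c_0(\cT_5)$, and $c_0(\cT_7)$. By Eq.~\eqref{eq:four}, the other rows are
\begin{equation}
\begin{aligned}
f^4\cV&:\ (2c_0+c_1)(\cT_2),\\
f^4\cV^2&:\ (4c_0+2c_1+c_2)(\cT_1+\cT_4)+(2c_0+2c_1)(\cT_3),\\
f^4X&:\ (2c_0+c_1+c_0^{\mathbf 8})(\cT_3),\\
f^4\cV D&:\ (2c_0+c_1)(\cT_4+\cT_6).
\end{aligned}
\label{eq:assemble}
\end{equation}
Expanding the characters gives the values in Table~\ref{tab:profiles}. Inserting them into Eq.~\eqref{eq:assemble} completes Table~\ref{tab:counts}.

\begin{table}[htbp]
\caption{Numbers of four-fermion tensors by electric charge and color.\label{tab:profiles}}
\renewcommand{\arraystretch}{1.3}
\resizebox{\textwidth}{!}{%
\begin{tabular}{lcccccc}
\toprule
 & & $\ell^4$ & $\ell^3\bar\ell$ & $\ell^2\bar qq$ & $\bar\ell q^3$ & $\ell q^3$\\
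\midrule
$\cT_1+\cT_4$ & $c_0$ & $\frac{n^4-n^2}{12}$ & $2n^4$ & $12n^4$ & $\frac{20n^4-2n^2}{3}$ & $12n^4$\\
 & $c_1$ & $\frac{n^4-n^2}{3}$ & $\frac{16n^4-n^2}{3}$ & $28n^4$ & $\frac{40n^4-n^2}{3}$ & $16n^4-n^2$\\
 & $c_2$ & $n^4+n^2$ & $\frac{14n^4-2n^2}{3}$ & $24n^4$ & $\frac{28n^4-n^2}{3}$ & $4n^4-n^2$\\
\midrule
$\cT_2$ & $c_0$ & $0$ & $\frac{7n^4-n^2}{3}$ & $12n^4$ & $\frac{20n^4-2n^2}{3}$ & $12n^4$\\
 & $c_1$ & $\frac{n^4-n^2}{3}$ & $\frac{16n^4-n^2}{3}$ & $28n^4$ & $\frac{40n^4-n^2}{3}$ & $16n^4-n^2$\\
\midrule
$\cT_3$ & $c_0$ & $\frac{n^4-2n^3-n^2+2n}{8}$ & $\frac{5n^4-n^3}{2}$ & $14n^4-n^3$ & $\frac{15n^4+3n^3}{2}$ & $\frac{27n^4+3n^3}{2}$\\
 & $c_1$ & $\frac{n^4-n^3}{2}$ & $6n^4-n^3$ & $32n^4-2n^3$ & $15n^4+2n^3$ & $18n^4+3n^3$\\
 & $c_0^{\mathbf 8}$ & $0$ & $0$ & $14n^4-n^3$ & $15n^4$ & $27n^4$\\
\midrule
$\cT_4+\cT_6$ & $c_0$ & $\frac{7n^4-6n^3+5n^2-6n}{24}$ & $6n^4-n^3$ & $34n^4-2n^3$ & $\frac{55n^4+9n^3+2n^2}{3}$ & $33n^4+3n^3$\\
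 & $c_1$ & $\frac{7n^4-3n^3+2n^2}{6}$ & $\frac{44n^4-6n^3+n^2}{3}$ & $78n^4-4n^3$ & $\frac{110n^4+12n^3+n^2}{3}$ & $44n^4+6n^3+n^2$\\
\bottomrule
\end{tabular}}
\end{table}

\clearpage
\begin{thebibliography}{99}
\bibitem{Weinberg} S.~Weinberg, \emph{Baryon- and lepton-nonconserving processes}, Phys.\ Rev.\ Lett.\ \textbf{43}, 1566 (1979).
\bibitem{Lehman} L.~Lehman, \emph{Extending the Standard Model Effective Field Theory with the Complete Set of Dimension-7 Operators}, arXiv:1410.4193.
\bibitem{Feruglio} F.~Feruglio, \emph{The chiral approach to the electroweak interactions}, arXiv:hep-ph/9301281.
\bibitem{BCK} G.~Buchalla, O.~Cat\`a, and C.~Krause, \emph{Complete Electroweak Chiral Lagrangian with a Light Higgs at NLO}, arXiv:1307.5017.
\bibitem{SXY1} H.~Sun, M.-L.~Xiao, and J.-H.~Yu, \emph{Complete NLO Operators in the Higgs Effective Field Theory}, arXiv:2206.07722.
\bibitem{SXY2} H.~Sun, M.-L.~Xiao, and J.-H.~Yu, \emph{Complete NNLO Operator Bases in Higgs Effective Field Theory}, arXiv:2210.14939.
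\bibitem{Graf} L.~Gr\'af, B.~Henning, X.~Lu, T.~Melia, and H.~Murayama, \emph{Hilbert Series, the Higgs Mechanism, and HEFT}, arXiv:2211.06275.
\bibitem{GSW} Z.~Ge, H.~Song, and X.~Wan, \emph{Lepton-Number Violation in Higgs Effective Field Theory: Complete Operator Basis and Type-II Seesaw Matching}, arXiv:2607.26184.
\bibitem{Song} H.~Song, \emph{One-Loop Renormalization of Lepton-Number-Violating Higgs Effective Field Theory with Custodial Symmetry Breaking}, arXiv:2612.27988.
\bibitem{SWY} H.~Sun, Y.-N.~Wang, and J.-H.~Yu, \emph{Hilbert Series and Operator Counting on the Higgs Effective Field Theory}, arXiv:2211.11598.
\bibitem{Alonso} R.~Alonso and S.~U.~Rahaman, \emph{Counting and building operators in theories with hidden symmetries and application to HEFT}, arXiv:2412.09463.
\bibitem{Dong} Z.-Y.~Dong, T.~Ma, J.~Shu, and Z.-Z.~Zhou, \emph{The New Formulation of Higgs Effective Field Theory}, arXiv:2211.16515.
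\bibitem{JMS} E.~E.~Jenkins, A.~V.~Manohar, and P.~Stoffer, \emph{Low-Energy Effective Field Theory below the Electroweak Scale: Operators and Matching}, arXiv:1709.04486.
\bibitem{LMW} Y.~Liao, X.-D.~Ma, and Q.-Y.~Wang, \emph{Extending low energy effective field theory with a complete set of dimension-7 operators}, arXiv:2005.08013.
\bibitem{Murphy} C.~W.~Murphy, \emph{Low-Energy Effective Field Theory below the Electroweak Scale: Dimension-8 Operators}, arXiv:2012.13291.
\bibitem{Li} H.-L.~Li, Z.~Ren, M.-L.~Xiao, J.-H.~Yu, and Y.-H.~Zheng, \emph{Low energy effective field theory operator basis at $d\leq9$}, arXiv:2012.09188.
\bibitem{HLMM} B.~Henning, X.~Lu, T.~Melia, and H.~Murayama, \emph{Operator bases, $S$-matrices, and their partition functions}, arXiv:1706.08520.
\bibitem{HM} B.~Henning and T.~Melia, \emph{Conformal-helicity duality \& the Hilbert space of free CFTs}, arXiv:1902.06747.
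\bibitem{Mack} G.~Mack, \emph{All unitary ray representations of the conformal group $SU(2,2)$ with positive energy}, Commun.\ Math.\ Phys.\ \textbf{55}, 1 (1977).
\bibitem{FF} M.~Flato and C.~Fronsdal, \emph{One massless particle equals two Dirac singletons}, Lett.\ Math.\ Phys.\ \textbf{2}, 421 (1978).
\bibitem{Dolan} F.~A.~Dolan, \emph{Character formulae and partition functions in higher dimensional conformal field theory}, arXiv:hep-th/0508031.
\bibitem{GV} O.~A.~Gelfond and M.~A.~Vasiliev, \emph{Higher-Rank Fields and Currents}, arXiv:1312.6673.
\bibitem{Graesser} M.~L.~Graesser, \emph{An electroweak basis for neutrinoless double $\beta$ decay}, arXiv:1606.04549.
\bibitem{Cirigliano} V.~Cirigliano, W.~Dekens, J.~de~Vries, M.~L.~Graesser, and E.~Mereghetti, \emph{A neutrinoless double beta decay master formula from effective field theory}, arXiv:1806.02780.
\bibitem{PR} R.~Penrose and W.~Rindler, \emph{Spinors and Space-Time}, Vol.~1 (Cambridge University Press, 1984), Sec.~5.10.
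\end{thebibliography}

\end{document}
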